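\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hG}{\hat{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\flux}{\mathrm{Flux}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasimorphisms that detect the flux]{Quasimorphisms that detect the flux and the extension problem for Hamiltonian groups}
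\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed symplectic surface of genus at least two.
The groups between $\Ham(\Sigma)$ and $\Symp_0(\Sigma)$ correspond to the subgroups of $H^1(\Sigma;\RR)$, and we solve the extension problem of homogeneous quasimorphisms for all of them.
We construct quasimorphisms on $\Ham(\Sigma)$ which are not $\Symp_0(\Sigma)$-invariant, and prove that the stabilizers of quasimorphisms are exactly the closed subgroups of $H^1(\Sigma;\RR)$.
We show that, once invariance holds, Py's Calabi quasimorphism is the only obstruction to extension.
As an application, we decide which of the associated stable commutator lengths are equivalent.
For every closed symplectic manifold, we prove that the space of non-extendable quasimorphisms is finite-dimensional, and we compute it for products of surfaces of higher genus.
\end{abstract}

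\maketitle

\tableofcontents

\section{Introduction}

In this paper, we determine when a quasimorphism on the Hamiltonian group of a surface extends to a larger group of symplectomorphisms isotopic to the identity.
Throughout, $\Sigma$ is a closed connected oriented surface of genus at least two and $\omega$ is an area form on it.

\subsection{The extension problem}
A function $\mu\colon G\to\RR$ on a group is a \emph{quasimorphism} if its \emph{defect}
\[D(\mu)=\sup_{x,y\in G}|\mu(xy)-\mu(x)-\mu(y)|\]
is finite. It is \emph{homogeneous} if it restricts to a homomorphism on each cyclic subgroup.
We write $Q(G)$ for the space of homogeneous quasimorphisms. Its elements are constant on conjugacy classes.

Set $\hG=\Symp_0(\Sigma,\omega)$, $G=\Ham(\Sigma,\omega)$ and $V=H^1(\Sigma;\RR)$.
The flux homomorphism $\flux\colon\hG\to V$ is surjective, its kernel is $G$, and $G$ is perfect \cite{Ban}.
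Thus the groups between $G$ and $\hG$ are the groups $G_\Lambda=\flux^{-1}(\Lambda)$, where $\Lambda$ is a subgroup of $V$.

\begin{definition}
For $\mu\in Q(G)$ and $v\in V$, set $\mu^v(x)=\mu(gxg^{-1})$, where $g\in\hG$ is any element with flux $v$.
The \emph{stabilizer} of $\mu$ is the group $\{v\in V\mid \mu^v=\mu\}$.
We write $Q(G)^\Lambda$ for the space of those $\mu$ whose stabilizer contains $\Lambda$.
\end{definition}

There are inclusions
\begin{equation}\label{eq:inclusions}
Q(G_\Lambda)|_G\subset Q(G)^\Lambda\subset Q(G).
\end{equation}
So a quasimorphism can fail to extend to $G_\Lambda$ in two ways: it may not be invariant, or it may be invariant and still not extend.
Kawasaki and Kimura \cite{KK} discovered that the second failure occurs, and deduced that the flux homomorphism has no section.
We describe both failures, for every $\Lambda$.

\subsection{Non-invariant quasimorphisms}
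Quasimorphisms on Hamiltonian groups have been constructed from Floer theory \cite{EP}, braids \cite{GG,Bra}, hyperbolic geometry \cite{Py}, moment maps \cite{Sh} and the fine curve graph \cite{BHW}.
All of these are invariant under $\Symp_0$, and we know of no earlier non-invariant example on a closed symplectic manifold.
Our first theorem shows that continuity is the only constraint on invariance.

\begin{thm}\label{thm:stabilizer}
A subgroup $\Lambda$ of $H^1(\Sigma;\RR)$ is the stabilizer of a homogeneous quasimorphism on $\Ham(\Sigma,\omega)$ if and only if $\Lambda$ is closed.
In that case, the quasimorphism can be chosen to be $C^0$-continuous and extendable to $G_\Lambda$.
\end{thm}

In particular, some quasimorphism on $\Ham(\Sigma,\omega)$ extends to no larger subgroup of $\Symp_0(\Sigma,\omega)$.
We obtain these quasimorphisms by the counting method of Fujiwara \cite{Fu} and Bestvina--Fujiwara \cite{BF}, applied to the fine curve graph of Bowden--Hensel--Webb \cite{BHW}.
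The new ingredient is that the coarse geometry of this graph determines the flux with arbitrary precision: a map which moves two suitable curves a bounded distance has arbitrarily small flux (Proposition \ref{prop:smallflux}).

\begin{cor}\label{cor:infinite}
The space $Q(G)/Q(G)^V$ is infinite-dimensional.
An element $g\in\Symp_0(\Sigma,\omega)$ is Hamiltonian if and only if $\sup_{x\in G}\cl_G([g,x])<\infty$.
\end{cor}

Here $\cl_G$ is the commutator length.
The second assertion is the counterpart for $\cl_G$ of a theorem of Lalonde and Polterovich \cite{LP} on Hofer's norm.

\subsection{Uniqueness of Py's Calabi quasimorphism}
Let $\mu_P\in Q(G)^V$ be Py's Calabi quasimorphism \cite{Py}.
By \cite[Theorem 1.14]{KK}, it does not extend to $\hG$.
Kawasaki and Kimura also proved that it spans $Q(G)^\Lambda/Q(G_\Lambda)|_G$ for one particular lattice $\Lambda$ of rank two \cite[Corollary 1.19]{KK}.
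Together with Matsushita and Mimura, they later refined the non-extendability of $\mu_P$ and showed that commuting elements of $\hG$ have orthogonal fluxes \cite{KKMM}.
We call $\Lambda$ \emph{isotropic} if the intersection form vanishes on $\Lambda\times\Lambda$.

\begin{thm}\label{thm:Py}
For every subgroup $\Lambda$ of $H^1(\Sigma;\RR)$,
\[Q(G)^\Lambda=Q(G_\Lambda)|_G+\RR\mu_P .\]
Moreover, $\mu_P$ extends to $G_\Lambda$ if and only if $\Lambda$ is isotropic.
\end{thm}

For $\Lambda=V$, the first inclusion in \eqref{eq:inclusions} therefore has codimension one, while the second has infinite codimension.
Theorems \ref{thm:stabilizer} and \ref{thm:Py} together give the following criterion.

\begin{cor}\label{cor:pairs}
Let $\Lambda\subset\Lambda'$ be subgroups of $H^1(\Sigma;\RR)$.
The restriction map $Q(G_{\Lambda'})\to Q(G_\Lambda)$ is surjective if and only if $\Lambda$ is dense in $\Lambda'$.
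\end{cor}

Versions for area-preserving homeomorphisms are given in Theorem \ref{thm:C0}.

\subsection{Comparison of stable commutator lengths}
For $x\in G$, let $\cl_{G_\Lambda,G}(x)$ be the least number of factors needed to write $x$ as a product of elements $[g,y]=gyg^{-1}y^{-1}$ with $g\in G_\Lambda$ and $y\in G$.
Let $\scl_{G_\Lambda,G}$ be its stabilization.
Two non-negative functions are \emph{equivalent} if each is bounded by a constant multiple of the other.
It is shown in \cite[Theorem 1.8]{KK} that $\scl_{\hG,G}$ and $\scl_{\hG}$ are not equivalent on $G$.

\begin{cor}\label{cor:scl}
Let $\Lambda$ and $\Lambda'$ be subgroups of $H^1(\Sigma;\RR)$.
\begin{enumerate}
\item If $\Lambda$ and $\Lambda'$ have the same closure, then $\scl_{G_\Lambda,G}=\scl_{G_{\Lambda'},G}$. Otherwise these functions are not equivalent.
\item If $\Lambda$ is isotropic, then $\scl_{G_\Lambda,G}=\scl_{G_\Lambda}$ on $G$. Otherwise these functions are not equivalent.
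\end{enumerate}
In particular, $\scl_G$, $\scl_{\hG,G}$ and $\scl_{\hG}$ are pairwise non-equivalent on $G$.
\end{cor}

\subsection{Higher dimensions}\label{subsec:higher}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$.
In this setting, $\hG$ denotes the universal cover of $\Symp_0(M,\omega)$ and $V=H^1(M;\RR)$.
The kernel $G$ of $\flux\colon\hG\to V$ is the universal cover of $\Ham(M,\omega)$, and it is perfect \cite{Ban}.
For $M=\Sigma$ this agrees with the notation above, since $\Symp_0(\Sigma,\omega)$ is simply connected.
We define $G_\Lambda$, $\mu^v$ and $Q(G)^\Lambda$ as before.

By \cite[Theorem 1.17]{KK}, the space of non-extendable invariant quasimorphisms embeds in the second cohomology of the discrete group $\Lambda$; see \cite{K5a} for the general theory.
This bounds its dimension when $\Lambda$ is finitely generated, but the target is infinite-dimensional when $\Lambda=V\neq0$.
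Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite{K5b} attached a biadditive form to an invariant quasimorphism, and showed that the form of Shelukhin's quasimorphism is real bilinear.

\begin{thm}\label{thm:finite}
There is a linear space $B(M,\omega)$ of alternating real bilinear forms on $H^1(M;\RR)$ such that, for every subgroup $\Lambda$,
\[Q(G)^\Lambda/Q(G_\Lambda)|_G\cong\{\,b|_{\Lambda\times\Lambda}\mid b\in B(M,\omega)\,\}.\]
In particular, the left-hand side has dimension at most $b_1(M)(b_1(M)-1)/2$.
\end{thm}

A cohomology class is \emph{bounded} if it is represented by a bounded singular cocycle.

\begin{thm}\label{thm:forms}
For every bounded class $u\in H^2(M;\RR)$, the space $B(M,\omega)$ contains the form
\[b_u(\alpha,\beta)=n\,\frac{\int_M u\,\omega^{n-1}}{\int_M\omega^n}\int_M\alpha\beta\,\omega^{n-1}-(n-1)\int_M\alpha\beta\,u\,\omega^{n-2}.\]
\end{thm}

\begin{cor}\label{cor:products}
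Let $M=\Sigma_1\times\dots\times\Sigma_k\times N$ with a product symplectic form, where each $\Sigma_i$ has genus at least two and $b_1(N)=0$.
Then the intersection forms of $\Sigma_1,\dots,\Sigma_k$ form a basis of $B(M,\omega)$.
In particular, $\dim Q(G)^V/Q(\hG)|_G=k$.
\end{cor}

\begin{remark}
We do not determine $B(M,\omega)$ for a general $M$.
Our construction of non-invariant quasimorphisms needs genus at least two, and says nothing about the torus or about higher dimensions.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:nonext} contains the proofs of Theorems \ref{thm:finite} and \ref{thm:Py}.
In Section \ref{sec:fine}, we relate the fine curve graph to the flux.
In Section \ref{sec:construction}, we construct non-invariant quasimorphisms and prove Theorem \ref{thm:stabilizer} and Corollaries \ref{cor:infinite} and \ref{cor:pairs}.
Section \ref{sec:scl} treats commutator lengths, and Section \ref{sec:C0} treats homeomorphisms.
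Theorem \ref{thm:forms} and Corollary \ref{cor:products} are proved in Section \ref{sec:MW}.

\section{The space of non-extendable quasimorphisms}\label{sec:nonext}

We use the following standard facts \cite[Chapter 2]{Ca}.
Every quasimorphism lies within its defect of a unique homogeneous one, its \emph{homogenization}.
A homogeneous quasimorphism $\mu$ is bounded by $D(\mu)$ on commutators.
If it vanishes on a normal subgroup with abelian quotient, then it is a homomorphism.

\subsection{The form of an invariant quasimorphism}
The form in the next lemma is the one introduced in \cite{K5b}, and part (2) is a concrete version of \cite[Theorem 1.17]{KK}. We include a proof.

\begin{lem}\label{lem:form}
Let $q\colon P\to\Lambda$ be a surjective homomorphism onto an abelian group, with kernel $N$. Let $\mu\in Q(N)$ be invariant under conjugation by $P$, and set $D=D(\mu)$.
\begin{enumerate}
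\item There is a unique biadditive map $b_\mu\colon\Lambda\times\Lambda\to\RR$ such that $\mu([f,g])-b_\mu(qf,qg)$ is bounded on $P\times P$. It is alternating, and this difference is bounded by $D$.
\item $\mu$ extends to an element of $Q(P)$ if and only if $b_\mu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Uniqueness holds because a bounded biadditive map vanishes.
Since $[f_1f_2,g]=f_1[f_2,g]f_1^{-1}\cdot[f_1,g]$, the function $f\mapsto\mu([f,g])$ is a quasimorphism on $P$ with defect at most $D$.
It is bounded by $D$ on $N$, by invariance.
Hence its homogenization
\begin{equation}\label{eq:limit}
b(f,g)=\lim_{m\to\infty}\mu([f^m,g])/m
\end{equation}
is a homomorphism in $f$ that vanishes on $N$, and $|b(f,g)-\mu([f,g])|\le D$.
Since $\mu([f,g])=-\mu([g,f])$, the expressions
\[b(f,g_1g_2)-b(f,g_1)-b(f,g_2)\quad\text{and}\quad b(f,x)\quad(x\in N)\]
are bounded in $f$. They are also homomorphisms in $f$, so they vanish.
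Thus $b$ descends to a biadditive map, and $b(f,f)=0$ by \eqref{eq:limit}.

(2) If $\mu$ extends, then $\mu([f,g])$ is bounded, so $b_\mu=0$.
Conversely, assume $b_\mu=0$.
Choose a set-theoretic section $s$ of $q$ with $s(0)=1$, and set
\[\nu(xs(v))=\mu(x)\quad(x\in N),\qquad z(v,w)=\mu\bigl(s(v)s(w)s(v+w)^{-1}\bigr).\]
With $\delta\nu(f,g)=\nu(f)+\nu(g)-\nu(fg)$, invariance gives $|\delta\nu+q^*z|\le2D$.
So $\delta z$ is bounded.
The third bounded cohomology of the amenable group $\Lambda$ vanishes, so $z$ differs from a cocycle $z_0$ by a bounded function.

The map $z_0(v,w)-z_0(w,v)$ is biadditive and differs from $\mu([s(v),s(w)])$ by a bounded function. Hence it equals $b_\mu=0$.
Therefore $z_0$ defines an abelian extension of $\Lambda$ by $\RR$, which splits because $\RR$ is divisible.
Write $z_0=\delta t$. Then $\nu+t\circ q$ is a quasimorphism on $P$, and its homogenization extends $\mu$.
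\end{proof}

By \eqref{eq:limit}, $b_\mu(qf,qg)=0$ whenever $f$ and $g$ commute.

\subsection{Automatic continuity}
We return to the setting of Subsection \ref{subsec:higher}, with the $C^\infty$-topology.
The next lemma is a standard Baire category argument. Continuity can also be deduced from Edtmair's smooth perfectness theorem \cite{Ed}.

\begin{lem}\label{lem:continuity}
A homogeneous quasimorphism on a topological group is continuous if it is bounded near the identity.
Every element of $Q(G)$ is continuous.
\end{lem}

\begin{proof}
Suppose that $|\mu|\le C$ on a neighborhood $U$ of $1$.
Given $x$ and $m\geq1$, we have $x^{-m}y^m\in U$ for all $y$ close to $x$. Then $|\mu(y)-\mu(x)|\le(C+D(\mu))/m$.

The group $\Symp_0(M,\omega)$ is Polish and locally contractible. Hence $\hG$ and its closed subgroup $G$ are Polish.
The symmetric sets $A_k=\{x\in G\mid\cl_G(x)\le k\}$ are analytic and cover $G$.
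So some $A_k$ is non-meager and has the Baire property.
By Pettis' theorem, $A_{2k}$ is a neighborhood of $1$; see \cite[Theorems 9.9 and 21.6]{Ke}.
Every $\mu\in Q(G)$ is bounded on $A_{2k}$.
\end{proof}

Represent the classes $v\in V$ linearly by closed $1$-forms, and let $g_v\in\hG$ be the time-one map of the corresponding symplectic vector field.
Then $g_v$ depends continuously on $v$, and $\flux(g_v)=v$.
By Lemma \ref{lem:continuity}, the function $v\mapsto\mu^v(x)=\mu(g_vxg_v^{-1})$ is continuous. We obtain the following.

\begin{lem}\label{lem:closed}
The stabilizer of every $\mu\in Q(G)$ is closed in $V$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Set $B(M,\omega)=\{b_\mu\mid\mu\in Q(G)^V\}$.
For $\mu\in Q(G)^V$, the function $\mu([g_v,g_w])$ is continuous in $(v,w)$.
So the biadditive map $b_\mu$ is bounded near $(0,0)$, and hence it is real bilinear.

Let $\Lambda$ be a subgroup of $V$.
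By Lemma \ref{lem:form}, $\mu\mapsto b_\mu$ embeds $Q(G)^\Lambda/Q(G_\Lambda)|_G$ in the space of biadditive maps on $\Lambda$.
The image contains the restrictions of all elements of $B(M,\omega)$.

Conversely, let $\mu\in Q(G)^\Lambda$.
For each $x\in G$, the function $v\mapsto\mu^v(x)$ is bounded by $2\cl_G(x)D(\mu)$.
Let $\bar\mu(x)$ be its average with respect to an invariant mean on the abelian group $V$. Then $\bar\mu\in Q(G)^V$.
For $f,g\in G_\Lambda$, conjugation by $g_v$ does not change the fluxes of $f$ and $g$. Hence
\[|\mu^v([f,g])-b_\mu(\flux f,\flux g)|\le D(\mu)\quad\text{for all }v\in V.\]
The same inequality holds for $\bar\mu$, so $b_\mu$ is the restriction of $b_{\bar\mu}\in B(M,\omega)$.
\end{proof}

\subsection{The case of surfaces}

\begin{lem}\label{lem:disjoint}
Let $b$ be an alternating real bilinear form on $H^1(\Sigma;\RR)$ that vanishes on the Poincar\'e duals of any two disjoint simple closed curves.
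Then $b$ is a multiple of the intersection form.
\end{lem}

\begin{proof}
The mapping class group surjects onto the integral symplectic group.
So every integral symplectic basis $\alpha_i,\beta_i$ is dual to a standard system of curves.
Thus $b$ vanishes on all pairs of basis elements except the pairs $(\alpha_i,\beta_i)$.
For $i\neq j$, replacing $\alpha_i$ by $\alpha_i+\alpha_j$ and $\beta_j$ by $\beta_j-\beta_i$ gives another symplectic basis. Hence
\[0=b(\alpha_i+\alpha_j,\beta_j-\beta_i)=b(\alpha_j,\beta_j)-b(\alpha_i,\beta_i).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Py}]
The dual of a simple closed curve is the flux of an element supported in any given annular neighborhood of the curve.
For disjoint curves these elements can be chosen to commute.
So Lemma \ref{lem:disjoint} applies to every element of $B(\Sigma,\omega)$.
Since $\mu_P$ does not extend to $\hG$ \cite[Theorem 1.14]{KK}, the form $b_{\mu_P}$ is a non-zero multiple of the intersection form, and it spans $B(\Sigma,\omega)$.
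Both assertions now follow from Theorem \ref{thm:finite} and Lemma \ref{lem:form}.
\end{proof}

\section{The fine curve graph and the flux}\label{sec:fine}

\subsection{Preliminaries}
Each $h\in\Homeo_0(\Sigma)$ has a unique lift $\tilde h$ to the universal cover $\tilde\Sigma$ that commutes with the deck transformations.
Fix a metric on $\Sigma$, lift it to $\tilde\Sigma$, and set $\|h\|=\sup_y\dist(\tilde hy,y)$.
Fix also a norm on $V$.

Let $\cH$ be the identity component of the group of area-preserving homeomorphisms of $\Sigma$.
The flux extends to the mass flow homomorphism $\theta\colon\cH\to V$ \cite{Fa}.
Up to a universal sign, the pairing of $\theta(h)$ with the class of a closed $1$-form $\eta$ is $\int_\Sigma(\tilde\eta\circ\tilde h-\tilde\eta)\,\omega$, where $\tilde\eta$ is a primitive of $\eta$ on $\tilde\Sigma$.
Consequently,
\begin{equation}\label{eq:theta}
|\theta(h)|\le C\|h\|,\qquad \theta(\psi h\psi^{-1})=\psi_*\theta(h)\quad(\psi\in\Symp(\Sigma,\omega)),
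\end{equation}
for a constant $C$. We set $\cH_\Lambda=\theta^{-1}(\Lambda)$.

The vertices of the \emph{fine curve graph} $X$ are the essential simple closed curves in $\Sigma$, not taken up to isotopy. Disjoint curves are joined by an edge.
This graph is connected and Gromov hyperbolic \cite[Section 3]{BHW}; see also \cite{BHMMW} for the version with topological curves used here.
We write $d$ for its metric and $(x|y)_z$ for the Gromov product.
We write $d_\cC(a,b)$ for the distance between the isotopy classes of $a$ and $b$ in the usual curve graph $\cC$.
Then $d_\cC\le d$, and $d_\cC(ha,a)=0$ for $h\in\Homeo_0(\Sigma)$.

The graph $\cC$ is hyperbolic, and pseudo-Anosov classes act on it loxodromically \cite{MM}.
Therefore, if $t\in\Symp(\Sigma,\omega)$ represents a pseudo-Anosov class, then $s\mapsto t^sc$ is a quasi-geodesic both in $\cC$ and in $X$, for any curve $c$.
We write $t^-\in\partial X$ for its limit as $s\to-\infty$.
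By Moser's theorem, every mapping class is represented in $\Symp(\Sigma,\omega)$.

Besides the Morse lemma, we use three elementary properties of hyperbolic spaces; see \cite{GH}.
\begin{itemize}
\item[(H1)] For every $K$ there is $K'$ such that an isometry which moves both ends of a geodesic by at most $K$ moves each of its points by at most $K'$.
\item[(H2)] A group of isometries that fixes three distinct boundary points has bounded orbits.
\item[(H3)] For every $L$ there are $\ell$ and $E$ with the following property. If $d(x_j,x_{j+1})\ge\ell$ and $(x_{j-1}|x_{j+1})_{x_j}\le L$ for all $j$, then
\[d(x_i,x_k)\ge d(x_i,x_j)+d(x_j,x_k)-E\qquad(i\le j\le k),\]
and every geodesic from $x_i$ to $x_k$ lies within $E$ of the broken geodesic through $x_i,x_{i+1},\dots,x_k$.
\end{itemize}

\subsection{Maps that almost fix two curves}

\begin{lem}\label{lem:displacement}
For every $K$ there is $R$ such that, for any curves $a,b$ with $d_\cC(a,b)\ge R$,
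\[\sup\{\,\|h\|\mid h\in\Homeo_0(\Sigma),\ d(ha,a)\le K,\ d(hb,b)\le K\,\}<\infty.\]
\end{lem}

\begin{proof}
Fix $x_0\in\Sigma$ and a lift $\tilde x_0$.
Let $(\cC_*,d_*)$ be the curve graph of $\Sigma$ with the marked point $x_0$.
The action of $\Mod(\Sigma,x_0)$ on $\cC_*$ is acylindrical \cite[Theorem 1.3]{Bow}.
So there is $R$ such that, for any two vertices at distance at least $R$, only finitely many mapping classes move both by at most $2K$.

For $y\in\tilde\Sigma$, choose $k_y\in\Homeo_0(\Sigma)$ with $\tilde k_y\tilde x_0=y$.
Any two choices differ on the right by a map isotopic to the identity relative to $x_0$.
Let $\tilde a$ be the full preimage of a curve $a$.
For $y\notin\tilde a$, let $[a]_y\in\cC_*$ be the class of $k_y^{-1}(a)$.
Whenever the terms are defined, the following hold.
\begin{itemize}
\item[(a)] $[ha]_{\tilde hy}=[a]_y$ for $h\in\Homeo_0(\Sigma)$.
\item[(b)] $[a]_{\gamma y}=P(\gamma)[a]_y$ for each deck transformation $\gamma$, where $P(\gamma)\in\Mod(\Sigma,x_0)$ is the class of $k_{\gamma\tilde x_0}^{-1}$.
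\item[(c)] $d_\cC(a,a')\le d_*([a]_y,[a']_y)\le d(a,a')$.
\item[(d)] $[a]_y$ depends only on the component of $\tilde\Sigma\setminus\tilde a$ containing $y$.
\end{itemize}
For (a) and (b), take $k_{\tilde hy}=hk_y$ and $k_{\gamma y}=k_yk_{\gamma\tilde x_0}$.
The map $P$ is point-pushing, so it is injective.
The first inequality in (c) follows by forgetting $x_0$.
For the second, move the interior vertices of a geodesic in $X$ off the image of $y$; small perturbations preserve disjointness.
For (d), apply (a) to an isotopy supported in $\Sigma\setminus a$.

Now let $d_\cC(a,b)\ge R$, and let $F\subset\tilde\Sigma$ be a closed ball that surjects onto $\Sigma$.
By (d), the classes $[a]_y$ and $[b]_y$ take only finitely many values for $y\in F$.
Let $h$ be as in the statement, and let $y\in F$ be such that neither $y$ nor $\tilde hy$ lies in $\tilde a\cup\tilde b$.
Write $\tilde hy=\gamma y'$ with $y'\in F$. By (a), (b) and (c),
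\[d_*([a]_y,P(\gamma)[a]_{y'})\le K,\qquad d_*([b]_y,P(\gamma)[b]_{y'})\le K.\]
If $\gamma$ and $\gamma'$ satisfy these inequalities for the same four classes, then $P(\gamma)^{-1}P(\gamma')$ moves $[a]_{y'}$ and $[b]_{y'}$ by at most $2K$.
These two vertices are at distance at least $R$, by (c).
Hence $\gamma$ belongs to a finite set independent of $h$ and $y$, and $\dist(\tilde hy,y)$ is uniformly bounded.
For each $h$, the points $y$ under consideration are dense in $F$. The lemma follows by continuity and equivariance.
\end{proof}

Every integral symplectic matrix is induced by a pseudo-Anosov class \cite{Pa}.
We fix $\psi\in\Symp(\Sigma,\omega)$ whose class is pseudo-Anosov and whose action on $V$ has no eigenvalue of modulus one.
We also fix a curve $c$.

\begin{prop}\label{prop:smallflux}
Let $K,\varepsilon>0$. For all sufficiently large $n$, every $h\in\cH$ that moves both $\psi^{-n}c$ and $\psi^nc$ by at most $K$ satisfies $|\theta(h)|<\varepsilon$.
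\end{prop}

\begin{proof}
By (H1) and the Morse lemma, $h$ moves each $\psi^jc$ with $|j|\le n$ by at most a constant $K'$ independent of $n$ and $h$.
Take $R$ from Lemma \ref{lem:displacement} for $K'$, and fix $r$ with $d_\cC(\psi^{-r}c,\psi^rc)\ge R$.
For $|j|\le n-r$, the element $\psi^{j}h\psi^{-j}$ moves $\psi^{-r}c$ and $\psi^rc$ by at most $K'$.
By Lemma \ref{lem:displacement} and \eqref{eq:theta},
\[|\psi_*^{\,j}\theta(h)|\le C'\qquad(|j|\le n-r),\]
where $C'$ is independent of $n$ and $h$.
Since $\psi_*$ is hyperbolic, this forces $|\theta(h)|\le C''\tau^{n-r}$ for constants $C''$ and $\tau<1$.
\end{proof}

\begin{lem}\label{lem:moves}
Let $t\in\Symp(\Sigma,\omega)$ represent a pseudo-Anosov class. Then some $\kappa\in G$ satisfies $\kappa t^-\ne t^-$.
\end{lem}

\begin{proof}
Suppose that $G$ fixes $t^-$.
Since $G$ is normal in $\Symp(\Sigma,\omega)$, it fixes the repelling points of all conjugates of $t$.
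Infinitely many of these are distinct: the repelling points in $\partial\cC$ form an infinite set, and rays that are asymptotic in $X$ are asymptotic in $\cC$.
By (H2), there is $K$ with $d(hc,c)\le K$ for all $h\in G$.
By normality, $d(ht^mc,t^mc)\le K$ for all $h\in G$ and all $m$.
Taking $m$ large in Lemma \ref{lem:displacement}, we find that $\|h\|$ is bounded on $G$.
This is false, because every smooth path in $\Sigma$ is the trajectory of a point under a Hamiltonian isotopy.
\end{proof}

\section{Construction of non-invariant quasimorphisms}\label{sec:construction}

The goal of this section is the following quantitative statement.

\begin{prop}\label{prop:main}
For every $\varepsilon>0$ there is $f\in G$ with the following property.
For every subgroup $\Lambda$ of $V$, there is a $C^0$-continuous $\mu\in Q(\cH_\Lambda)$ such that $\mu(f)\geq1$ and
\[\mu(gfg^{-1})=0\quad\text{for all }g\in\cH\text{ with }\dist(\theta(g),\Lambda)\ge\varepsilon.\]
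\end{prop}

\subsection{A Hamiltonian diffeomorphism and its axis}
Set $t_1=\psi^{-1}$ and $t_2=\psi$.
Choose $t_3\in\Symp(\Sigma,\omega)$ in a pseudo-Anosov class whose attracting point in $\partial\cC$ differs from those of $t_1$ and $t_2$.
By Lemma \ref{lem:moves}, choose $\kappa_i\in G$ with $\kappa_it_i^-\neq t_i^-$.
For a large integer $n$, set
\[a_i=t_i^nc,\qquad \varphi_i=t_i^n\kappa_it_i^{-n}\in G,\qquad f=\varphi_2\varphi_3\varphi_1\in G.\]
In this section, $O(1)$ denotes a quantity bounded independently of $n$.

There is $\rho>0$ such that, for $s,s'\ge0$ and $i\ne j$,
\begin{equation}\label{eq:rays}
\begin{split}
d_\cC(t_i^sc,t_i^{s'}c)&\ge\rho|s-s'|-O(1),\\
d_\cC(t_i^sc,t_j^{s'}c)&\ge\rho(s+s')-O(1).
\end{split}
\end{equation}
Hence, for $i\neq j$, the sequence
\[\Gamma_{ij}=(t_i^nc,\dots,t_ic,c,t_jc,\dots,t_j^nc)\]
is a quasi-geodesic in $X$ with constants independent of $n$.
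In particular, $(a_i|a_j)_c=O(1)$.
We also have $d(\varphi_ia_i,a_i)=d(\kappa_ic,c)=O(1)$.

For $m\in\ZZ$, set
\[x_{3m+1}=f^ma_1,\qquad x_{3m+2}=f^ma_2,\qquad x_{3m+3}=f^m\varphi_2a_3.\]
Join $x_j$ to $x_{j+1}$ by geodesics, $f$-equivariantly, and call them the \emph{sides}.
Their lengths $\ell_j$ are periodic with period three and tend to infinity with $n$.
Up to an error $O(1)$, the pairs $(x_1,x_2)$, $(x_2,x_3)$, $(x_3,x_4)$ are
\begin{equation}\label{eq:sides}
(a_1,a_2),\qquad\varphi_2(a_2,a_3),\qquad\varphi_2\varphi_3(a_3,a_1).
\end{equation}

\begin{lem}\label{lem:corners}
$(x_{j-1}|x_{j+1})_{x_j}=O(1)$ for all $j$.
\end{lem}

\begin{proof}
By \eqref{eq:sides} and periodicity, each of these products equals, up to $O(1)$, one of
\[(a_1|\varphi_2a_3)_{a_2},\qquad(a_2|\varphi_3a_1)_{a_3},\qquad(a_3|\varphi_1a_2)_{a_1}.\]
For $j\ne i$, we have
\[(t_i^{-n}a_j|t_i^{-n}c)_c=(a_j|c)_{a_i}=d(a_i,c)-(a_i|a_j)_c\to\infty,\]
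so $t_i^{-n}a_j\to t_i^-$ as $n\to\infty$.
Thus, for $j,k\neq i$, the two arguments of
\[(a_j|\varphi_ia_k)_{a_i}=(t_i^{-n}a_j|\kappa_it_i^{-n}a_k)_c\]
converge to the distinct points $t_i^-$ and $\kappa_it_i^-$. So this product is bounded.
\end{proof}

For large $n$, property (H3) therefore applies to $(x_j)$ with a constant $E$ independent of $n$.
For $m\geq 1$, let $L_m$ be the union of the sides from $x_1$ to $x_{3m+1}$.

\begin{lem}\label{lem:matching}
For every $B$ there is $K$ such that the following holds for all sufficiently large $n$ and all $m$.
If $h\in\cH$ and both $ha_1$ and $ha_2$ lie within $B$ of $L_m$, then there is $r\geq0$ with
\[d(ha_1,f^ra_1)\le K,\qquad d(ha_2,f^ra_2)\le K.\]
\end{lem}

\begin{proof}
By \eqref{eq:sides} and the Morse lemma, each side lies within $O(1)$ of a $G$-translate of $\Gamma_{12}$, $\Gamma_{23}$ or $\Gamma_{31}$, with matching ends.
Suppose that $ha_i$ lies within $B+O(1)$ of the translate of the term $t_k^sc$.
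Elements of $\cH$ preserve isotopy classes, so $d_\cC(t_i^nc,t_k^sc)\le B+O(1)$.
For large $n$, \eqref{eq:rays} gives $k=i$ and bounds $n-s$ in terms of $B$.
Hence there is $K$, independent of $n$ and $m$, such that $ha_1$ is within $K$ of some $x_j$ and $ha_2$ is within $K$ of some $x_{j'}$, where $j,j'\geq1$, $j\equiv1$ and $j'\equiv2\pmod 3$.

It remains to show that $j'=j+1$.
Since $d(ha_1,ha_2)=\ell_1$, we have $d(x_j,x_{j'})\le\ell_1+2K$.
If $j'\ne j+1$, then the broken geodesic between $x_j$ and $x_{j'}$ contains two consecutive sides of lengths $\ell_2$ and $\ell_3$.
By (H3), \eqref{eq:sides} and $(a_i|a_k)_c=O(1)$,
\begin{align*}
d(x_j,x_{j'})&\ge\ell_2+\ell_3-O(1)\\
&\geq d(a_2,c)+2d(c,a_3)+d(c,a_1)-O(1)\\
&\ge\ell_1+2d(c,a_3)-O(1).
\end{align*}
This is a contradiction for large $n$.
\end{proof}

\subsection{Counting quasimorphisms}
We recall the construction of \cite[Section 3]{Fu} and \cite[Section 2]{BF}.
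Let a group $H$ act on a hyperbolic graph $X$; no properness is assumed.
Let $w$ be an oriented edge path, and let $W$ be a positive integer with $2W\le|w|$.
For an edge path $\alpha$, let $|\alpha|_w$ be the maximal number of non-overlapping $H$-translates of $w$ in $\alpha$. Set
\[c_w(x,y)=d(x,y)-\min_\alpha\bigl(|\alpha|-W|\alpha|_w\bigr)\geq0,\]
where $\alpha$ ranges over the paths from $x$ to $y$.
Every minimizing path is a $(2,4W)$-quasi-geodesic, and
\[h\mapsto c_w(x,hx)-c_{w^{-1}}(x,hx)\]
is a quasimorphism on $H$.

Two further properties are immediate from the definition.
If a minimizing path contains no translate of $w$, then $c_w(x,y)=0$.
Also, $c_w$ is $2$-Lipschitz in each variable, so the homogenization of the above quasimorphism does not depend on $x$.

\begin{proof}[Proof of Proposition \ref{prop:main}]
We choose the constants in the following order.
Fix an integer $W\ge3E+1$.
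By the Morse lemma and (H3), there is $B$, independent of $n$ and $m$, such that every $(2,4W)$-quasi-geodesic lies within $B$ of a geodesic with the same ends, and within $B$ of $L_m$ if its ends are $x_1$ and $x_{3m+1}$.
Take $K$ from Lemma \ref{lem:matching}.
Finally, take $n$ so large that Lemma \ref{lem:matching} holds, Proposition \ref{prop:smallflux} holds for $K$ and $\varepsilon$, and
\[\ell_1>\max\{2W,\ B+E+2K\}.\]

Let $w$ be the side from $x_1=a_1$ to $x_2=a_2$.
Apply the counting construction to $H=\cH_\Lambda$, and let $\mu\in Q(\cH_\Lambda)$ be the homogenization.

First, we show that $\mu(f)\ge1$.
By (H3), the path $L_m$ has length at most $d(x_1,f^mx_1)+3mE$. It contains the $m$ translates $w,fw,\dots,f^{m-1}w$. Hence
\[c_w(x_1,f^mx_1)\ge m(W-3E)\ge m.\]
Suppose that a minimizing path for $c_{w^{-1}}(x_1,f^mx_1)$ contains a translate $hw^{-1}$.
This path visits $ha_2$ before $ha_1$. Thus $ha_2$ lies within $B$ of a geodesic from $x_1$ to $ha_1$, and
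\[d(x_1,ha_2)\le d(x_1,ha_1)+B.\]
On the other hand, Lemma \ref{lem:matching} and (H3) give, for some $r\ge0$,
\[d(x_1,ha_2)\ge d(x_1,x_{3r+2})-K\ge d(x_1,ha_1)+\ell_1-E-2K.\]
This contradicts the choice of $n$. So $c_{w^{-1}}(x_1,f^mx_1)=0$ for all $m\geq1$, and $\mu(f)\ge1$.

Next, let $g\in\cH$ satisfy $\dist(\theta(g),\Lambda)\ge\varepsilon$.
We compute $\mu(gfg^{-1})$ using the base point $gx_1$.
Suppose that a minimizing path for $c_w(gx_1,gf^mx_1)$ or $c_{w^{-1}}(gx_1,gf^mx_1)$ contains a translate $hw^{\pm1}$ with $h\in\cH_\Lambda$.
Then $g^{-1}ha_1$ and $g^{-1}ha_2$ lie within $B$ of $L_m$.
By Lemma \ref{lem:matching}, some element $f^{-r}g^{-1}h$ moves both $a_1=\psi^{-n}c$ and $a_2=\psi^nc$ by at most $K$.
Since $\theta(f)=0$, Proposition \ref{prop:smallflux} gives $|\theta(h)-\theta(g)|<\varepsilon$.
This is impossible, because $\theta(h)\in\Lambda$.
So both counting functions vanish for all $m\geq1$, and $\mu(gfg^{-1})=0$.

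Finally, choose a curve disjoint from $a_1$.
It is also disjoint from $ha_1$ for every $h$ that is $C^0$-close to the identity, and then $d(a_1,ha_1)\le2$.
So $\mu$ is bounded near the identity, and it is $C^0$-continuous by Lemma \ref{lem:continuity}.
\end{proof}

\subsection{Stabilizers and extensions}

\begin{proof}[Proof of Theorem \ref{thm:stabilizer}]
Stabilizers are closed by Lemma \ref{lem:closed}.
Conversely, let $\Lambda$ be closed.
The Lie group $V/\Lambda$ has no small subgroups.
So there is $\varepsilon>0$ such that every subgroup of $V$ contained in the open $\varepsilon$-neighborhood of $\Lambda$ is contained in $\Lambda$.
Take $f$ and $\mu$ from Proposition \ref{prop:main}.
The stabilizer of $\mu|_G$ contains $\Lambda$, since $\mu$ is defined on $G_\Lambda$.
It lies in the $\varepsilon$-neighborhood of $\Lambda$, since $\mu^v(f)=0\ne\mu(f)$ outside this neighborhood.
Hence it equals $\Lambda$.
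\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
Apply Proposition \ref{prop:main} with $\Lambda=0$ and $\varepsilon=1$, and restrict $\mu$ to $G$.
Choose $v_1,v_2,\ldots\in V$ at pairwise distance at least $1$.
If a finite sum $\sum_i\lambda_i\mu^{-v_i}$ is $V$-invariant, then the function $v\mapsto\sum_i\lambda_i\mu^{v-v_i}(f)$ is constant.
It has bounded support, so it vanishes. Evaluating at $v_j$ gives $\lambda_j=0$.

If $g\in G$, then $\cl_G([g,x])\le1$ for all $x\in G$.
If $g\notin G$, apply Proposition \ref{prop:main} with $\Lambda=0$ and $\varepsilon=|\flux(g)|$.
Then $|\mu([g,f^m])|\ge m-D(\mu)$, so $\cl_G([g,f^m])\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
If $\Lambda'$ is not contained in the closure $\bar\Lambda$, then Theorem \ref{thm:stabilizer} provides an element of $Q(G_{\bar\Lambda})$ whose restriction to $G$ is not $\Lambda'$-invariant.
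Its restriction to $G_\Lambda$ does not extend to $G_{\Lambda'}$.

Suppose that $\Lambda'\subset\bar\Lambda$, and let $\phi\in Q(G_\Lambda)$.
By Lemma \ref{lem:closed}, $\mu=\phi|_G$ is $\Lambda'$-invariant.
By Theorem \ref{thm:finite}, the form $b_\mu$ on $\Lambda'$ is continuous.
It vanishes on $\Lambda\times\Lambda$, so it vanishes identically, and $\mu$ extends to some $\phi'\in Q(G_{\Lambda'})$.
The difference $\phi-\phi'|_{G_\Lambda}$ vanishes on $G$, so it comes from a homomorphism $\Lambda\to\RR$.
Extending this homomorphism to $\Lambda'$ and adding it to $\phi'$ gives an extension of $\phi$.
\end{proof}

\section{Comparison of commutator lengths}\label{sec:scl}

Since $G$ is perfect, the duality theorem of Kawasaki and Kimura \cite[Theorem 1.3]{KK} gives
\begin{equation}\label{eq:Bavard}
\scl_{G_\Lambda,G}(x)=\sup_{0\neq\mu\in Q(G)^\Lambda}\frac{|\mu(x)|}{2D(\mu)}\qquad(x\in G).
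\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:scl}]
(1) By Lemma \ref{lem:closed}, $Q(G)^\Lambda$ depends only on the closure of $\Lambda$. By \eqref{eq:Bavard}, so does $\scl_{G_\Lambda,G}$.
If the closures differ, we may assume that some $g\in G_{\Lambda'}$ has $\varepsilon=\dist(\flux(g),\Lambda)>0$.
Take $f$ and $\mu$ from Proposition \ref{prop:main}.
Then $\scl_{G_{\Lambda'},G}([g,f^m])\le1$, while $|\mu([g,f^m])|\ge m-D(\mu)$.
By \eqref{eq:Bavard}, $\scl_{G_\Lambda,G}([g,f^m])\to\infty$.

(2) Let $\Lambda$ be isotropic and $\mu\in Q(G)^\Lambda$.
By Theorem \ref{thm:Py} and Lemma \ref{lem:form}, $|\mu|\le D(\mu)$ on all commutators of $G_\Lambda$.
If $x^m$ is a product of $k$ such commutators, then $m|\mu(x)|\le2kD(\mu)$.
So \eqref{eq:Bavard} gives $\scl_{G_\Lambda,G}\le\scl_{G_\Lambda}$ on $G$. The reverse inequality holds by definition.

If $\Lambda$ is not isotropic, choose $g,g'\in G_\Lambda$ whose fluxes have non-zero intersection number.
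Then $\scl_{G_\Lambda}([g^m,g'])\le1$, whereas $|\mu_P([g^m,g'])|\to\infty$ by Lemma \ref{lem:form}.
Hence $\scl_{G_\Lambda,G}([g^m,g'])\to\infty$.

The last assertion follows from (1) for $\Lambda=0$ and $\Lambda'=V$, from (2) for $\Lambda=V$, and from the inequalities $\scl_{\hG}\le\scl_{\hG,G}\le\scl_G$.
\end{proof}

\section{On area-preserving homeomorphisms}\label{sec:C0}

The kernel $\bar G$ of the mass flow homomorphism is the $C^0$-closure of $G$, and $V$ acts on $Q(\bar G)$ as before.
Using \cite{EPP}, Kawasaki and Kimura constructed a $C^0$-continuous $\mu_{PB}\in Q(\bar G)$ whose restriction to $G$ is $\mu_P-\mu_B$, where $\mu_B$ extends to $\hG$ \cite[Section 6]{KK}.
By continuity, $\mu_{PB}$ is invariant under $\hG$, and hence under $\cH=\bar G\hG$.

\begin{thm}\label{thm:C0}
Let $\Lambda$ be a subgroup of $H^1(\Sigma;\RR)$.
\begin{enumerate}
\item $Q(\bar G)^\Lambda=Q(\cH_\Lambda)|_{\bar G}+\RR\mu_{PB}$, and $\mu_{PB}$ extends to $\cH_\Lambda$ if and only if $\Lambda$ is isotropic.
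\item If $\Lambda$ is closed, then it is the stabilizer of a $C^0$-continuous element of $Q(\bar G)$ that extends to $\cH_\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\mu\in Q(\bar G)^\Lambda$.
Every element of $\Lambda$ is the flux of a diffeomorphism.
By the uniqueness in Lemma \ref{lem:form}, the forms of $\mu$ and of $\mu|_G$ coincide.
So $b_\mu$ is a multiple of the intersection form on $\Lambda$, by the proof of Theorem \ref{thm:Py}.
In the same way, $b_{\mu_{PB}}=b_{\mu_P}$.
Both assertions now follow from Lemma \ref{lem:form} (2).

(2) The quasimorphism in the proof of Theorem \ref{thm:stabilizer} is defined on $\cH_\Lambda$, and that proof applies to its restriction to $\bar G$.
\end{proof}

\section{A Milnor--Wood inequality in higher dimensions}\label{sec:MW}

We use the notation of Subsection \ref{subsec:higher}.
The proof of the next proposition combines two known ideas: averaging leaves over an invariant measure, as in Hirsch--Thurston \cite{HT}, and expanding the class of the transverse symplectic form, as in Kotschick--Morita \cite{KM}.
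For a bounded class $u$, let $\|u\|_\infty$ be the infimum of the sup norms of its cocycle representatives.

\begin{prop}\label{prop:MW}
Let $u\in H^2(M;\RR)$ be bounded, let $k\geq1$, and suppose that $[f_1,g_1]\cdots[f_k,g_k]=1$ in $\hG$. Then
\[\Bigl|\sum_{i=1}^k b_u(\flux f_i,\flux g_i)\Bigr|\le\frac{4k-2}{n}\,\|u\|_\infty\int_M\omega^n .\]
\end{prop}

\begin{proof}
Let $S$ be a closed oriented surface of genus $k$.
The relation defines a homomorphism $\pi_1(S)\to\hG$, and hence a flat bundle $Y=(\tilde S\times M)/\pi_1(S)$.
The form $\omega$ descends to a closed $2$-form $\Omega$ on $Y$ with $\Omega^{n+1}=0$.

Since $\hG$ is simply connected, the associated principal $\hG$-bundle is trivial. This identifies $Y$ with $S\times M$ topologically.
Set $\alpha_i=\flux f_i$ and $\beta_i=\flux g_i$.
Let $\xi_i,\eta_i$ be the basis of $H^1(S;\RR)$ dual to the generators, and let $\sigma=\xi_i\eta_i$ be the fundamental class.
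The flux of an isotopy measures the area swept out by loops. Therefore, for some $\lambda\in\RR$,
\[[\Omega]=[\omega]\pm F+\lambda\sigma,\qquad F=\sum_i(\xi_i\alpha_i+\eta_i\beta_i).\]
With $\zeta=\sum_i\alpha_i\beta_i$, we have $F^2=-2\sigma\zeta$.
The equation $\Omega^{n+1}=0$ gives $\lambda\int_M\omega^n=n\int_M\zeta\,\omega^{n-1}$.
Pulling back $u$ to $S\times M$, we obtain
\begin{equation}\label{eq:pairing}
\int_Y u\,\Omega^n=n\Bigl(\lambda\int_Mu\,\omega^{n-1}-(n-1)\int_M\zeta\,u\,\omega^{n-2}\Bigr)=n\sum_ib_u(\alpha_i,\beta_i).
\end{equation}

Represent the fundamental class of $S$ by a triangulation with $4k-2$ smooth triangles, and lift each triangle to $\tilde S$.
A lifted triangle and a point $x\in M$ define a triangle in a leaf of $Y$.
Integrating over $x$ with respect to $\omega^n$ gives a chain in Thurston's measure homology, of mass $(4k-2)\int_M\omega^n$.
It is a cycle, because the holonomy preserves $\omega^n$.
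Its pairing with a closed $2$-form $\chi$ is $\int_Y\chi\,\Omega^n$, so it is Poincar\'e dual to $\Omega^n$.
Measure homology is isometrically isomorphic to singular homology \cite{Lo}. Hence
\[\Bigl|\int_Yu\,\Omega^n\Bigr|\le(4k-2)\|u\|_\infty\int_M\omega^n.\]
Together with \eqref{eq:pairing}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Consider the $2$-cocycle $z(f,g)=\frac12b_u(\flux f,\flux g)$ on $\hG$.
An integral $2$-cycle with $N$ simplices in the bar complex is carried by a closed oriented surface glued from $N$ triangles.
Spherical components contribute nothing to the value of $z$.
A component of genus $k\geq1$ has at least $4k-2$ triangles, and its contribution is, up to sign, the sum in Proposition \ref{prop:MW}.
So there is $C$ such that $|z(\gamma)|\le C\|\gamma\|_1$ for every integral $2$-cycle $\gamma$, and hence for every real one.

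By the Hahn--Banach theorem, $z$ agrees on cycles with a bounded cochain.
Thus there is a function $\nu\colon\hG\to\RR$ such that
\[\nu(fg)-\nu(f)-\nu(g)-z(f,g)\]
is bounded.
Since $z(f,f^{-1})=0$, the function $\nu(f)+\nu(f^{-1})$ is bounded.
It follows that $\nu|_G$ is a quasimorphism, and that the functions
\[\nu(gxg^{-1})-\nu(x)\quad(x\in G),\qquad\nu([f,g])-b_u(\flux f,\flux g)\]
are bounded.
So the homogenization $\mu$ of $\nu|_G$ belongs to $Q(G)^V$, and $b_\mu=b_u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:products}]
We have $V=\bigoplus_iH^1(\Sigma_i;\RR)$.
Flows on different factors commute, as do flows supported near disjoint curves in one factor.
By Lemma \ref{lem:disjoint}, every element of $B(M,\omega)$ is therefore a linear combination of the intersection forms of the $\Sigma_i$.

Let $u_j$ be the pullback of the class of the area form of $\Sigma_j$. It is bounded, because $\Sigma_j$ is hyperbolic.
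Let $A_i$ be the area of $\Sigma_i$ and set $A=\int_M\omega^n$.
For $\alpha,\beta\in H^1(\Sigma_i;\RR)$ with intersection number $\alpha\cdot\beta$,
\[\int_Mu_j\,\omega^{n-1}=\frac An,\qquad\int_M\alpha\beta\,\omega^{n-1}=\frac{(\alpha\cdot\beta)A}{nA_i},\]
\[(n-1)\int_M\alpha\beta\,u_j\,\omega^{n-2}=(1-\delta_{ij})\frac{(\alpha\cdot\beta)A}{nA_i}.\]
Hence $b_{u_j}(\alpha,\beta)=\delta_{ij}(\alpha\cdot\beta)A/(nA_i)$.
By Theorem \ref{thm:forms}, $B(M,\omega)$ contains the intersection form of each $\Sigma_j$.
\end{proof}

\end{document}
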